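\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Colour diversity in the bandwidth theorem and in spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A properly edge-coloured graph $G$ may have only $\delta(G)$ colours in total. We show that, under the usual minimum degree conditions, a wide range of spanning subgraphs can be embedded so as to collect this many. For large $n$ we prove the following.
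\begin{itemize}
\item If $\delta(G)\ge(1-1/r+\eps)n$, then every $r$-colourable $n$-vertex graph with bounded maximum degree, sublinear bandwidth and average degree at least $3$ has a copy in $G$ with at least $\delta(G)$ colours. For $r\le3$ it is enough to have $n-1$ edges, provided $\delta(G)\le(1-\eps)n$.
\item If $\delta(G)\ge(1/2+\eps)n$, then every $n$-vertex tree with maximum degree at most $dn/\log n$, where $d=d(\eps)>0$, has a copy in $G$ with at least $\delta(G)-o(n)$ colours.
\end{itemize}
The first bound has no error term and is best possible. The second proves a conjecture of Cheng, Huang, Liu, Wang and Yan.
\end{abstract}
\maketitle

\section{Introduction}
How many colours can be forced on a spanning subgraph of a properly edge-coloured graph? Andersen~\cite{A} found a Hamilton cycle with $n-O(\sqrt n)$ colours in every properly coloured $K_n$. Recently Bowtell, Montgomery, M\"uyesser and Pokrovskiy~\cite{BMMP} proved his conjecture, for large $n$, that there is a \emph{rainbow} path (one with no repeated colour) on $n-1$ vertices. In a general host graph $G$ the natural target is $\delta(G)$ colours, since each vertex sees at least that many and there may be no others. Following work of Peng and Yan~\cite{PY}, Cheng, Huang, Liu, Wang and Yan~\cite{CHLWY} showed that $\delta(G)\ge cn$ with $c>1/2$ gives a Hamilton cycle with $cn-O(\sqrt n)$ colours. They also proved an analogue for perfect matchings in bipartite graphs.

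Their arguments rearrange paths and matchings. In this paper we show that the phenomenon extends to two of the most general embedding theorems for dense graphs.

\subsection{Graphs of small bandwidth}
A graph has \emph{bandwidth} at most $b$ if its vertices can be ordered so that adjacent vertices are at most $b$ places apart. The following theorem of B\"ottcher, Schacht and Taraz~\cite{BST} covers clique factors, powers of cycles, grids and planar graphs of bounded degree.

\begin{theorem}[Bandwidth theorem]
For all $r,\Delta$ and $\eps>0$ there is $\beta>0$ such that, for large $n$, every $n$-vertex graph with minimum degree at least $(1-1/r+\eps)n$ contains every $r$-colourable $n$-vertex graph with maximum degree at most $\Delta$ and bandwidth at most $\beta n$.
\end{theorem}

Glock and Joos~\cite{GJ} proved a rainbow version in which every colour is used $o(n)$ times. Ehard, Glock and Joos~\cite{EGJ2} allowed almost optimally large colour classes, for quasirandom hosts and super-regular blow-ups. Neither result applies to an arbitrary proper colouring of an arbitrary graph of large minimum degree. Our main theorem treats this case.

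\begin{theorem}\label{thm:main}
For all $r\ge2$, $\Delta$ and $\eps>0$ there is $\beta>0$ such that the following holds for large $n$. Let $G$ be a properly edge-coloured $n$-vertex graph with $\delta(G)\ge(1-1/r+\eps)n$. Let $H$ be an $r$-colourable $n$-vertex graph with maximum degree at most $\Delta$ and bandwidth at most $\beta n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $e(H)\ge3n/2$, then $G$ contains a copy of $H$ with at least $\delta(G)$ distinct colours.
\item If $r\le3$ and $e(H)\ge n-1$, then $G$ contains a copy of $H$ with at least $\min\{\delta(G),(1-\eps)n\}$ distinct colours.
\end{enumerate}
\end{theorem}

For example, if $G$ is $D$-regular and properly coloured with $D$ colours, then the copy in (i) contains \emph{every} colour. Part (i) applies to planar triangulations of bounded degree and to $K_r$-factors with $r\ge4$. Part (ii) applies to triangle factors, $2$-factors of small bandwidth and bounded-degree spanning trees. The next proposition shows that the conclusion is sharp, and that the obvious necessary condition $e(H)\ge\delta(G)$ would not suffice.

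\begin{proposition}\label{prop:examples}
The bound $\delta(G)$ in Theorem~\ref{thm:main} cannot be increased, and the minimum in \textup{(ii)} cannot be replaced by $\delta(G)$. Moreover, for infinitely many $n$ there are a properly edge-coloured $G$ with $\delta(G)=0.7n$ and a union $H$ of disjoint triangles and isolated vertices with $e(H)=0.72n$, such that every copy of $H$ has at most $0.68n$ colours.
\end{proposition}

The key new ingredient is a weighted form of the fractional Hajnal--Szemer\'edi theorem (Lemma~\ref{lem:heavy}). It finds a fractional $K_r$-factor whose edge weights dominate a combination of stars. Stars are rainbow, so a random embedding guided by this factor spreads its edges evenly over the colours. This works although the edges of $G$ cannot in general be used with equal probabilities.

\subsection{Spanning trees}
Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} proved that minimum degree $(1/2+\eps)n$ forces every spanning tree of maximum degree at most $dn/\log n$, and this order of magnitude is optimal. Montgomery, Pokrovskiy and Sudakov~\cite{MPS} found a rainbow copy of every tree on $n-o(n)$ vertices in any properly coloured $K_n$. It was conjectured in~\cite{CHLWY} that the trees of~\cite{KSS} can always be embedded with $cn-o(n)$ colours when $\delta(G)\ge cn$ and $c>1/2$. We prove this conjecture.

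\begin{theorem}\label{thm:trees}
For every $\eps>0$ there is $d>0$ such that the following holds for every $\tau>0$ and all large $n$. If $G$ is a properly edge-coloured $n$-vertex graph with $\delta(G)\ge(1/2+\eps)n$, and $T$ is an $n$-vertex tree with $\Delta(T)\le dn/\log n$, then $G$ contains a copy of $T$ with at least $\delta(G)-\tau n$ distinct colours.
\end{theorem}

\noindent\textbf{Organisation of the paper.}
We prove Theorem~\ref{thm:main} in Section~\ref{sec:band} and Theorem~\ref{thm:trees} in Section~\ref{sec:trees}. The two proofs are independent. Section~\ref{sec:examples} contains the examples and Section~\ref{sec:end} some open problems. We write $a\ll b$ if $a$ is sufficiently small in terms of $b$, and $x_+=\max\{x,0\}$.

\section{Colourful copies of graphs of small bandwidth}\label{sec:band}

For $\delta\in[1-1/r,1]$ put $\eta=1-\delta$ and $\sigma=\delta/2-\eta$, and define
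\[
g_2(\delta)=\frac1\delta,\qquad
g_3(\delta)=\frac1{1+\sigma}\Big(1+\sigma\,\frac{\delta-\eta/\delta}{(\delta-\eta)^2}\Big),\qquad
g_r(\delta)=1-\frac1r\quad(r\ge4).
\]
We have $\delta^2-\eta-\delta(\delta-\eta)^2=\eta(2-7\eta+4\eta^2)>0$ for $0<\eta\le1/3$. Hence for $r\le3$ we have $g_r\ge1$, with strict inequality in the interior of the interval.

Let $G$ and $H$ be as in Theorem~\ref{thm:main}. We may assume $\eps<1/(10r)$. Choose
\[
1/n\ll\beta\ll\tau\ll\kappa\ll\gamma\ll\xi\ll\eps,1/r,1/\Delta .
\]
Let $s=\delta(G)$ in case (i) and $s=\min\{\delta(G),\lceil(1-\eps)n\rceil\}$ in case (ii). In both cases, by continuity,
\begin{equation}\label{eq:slack}
g_r(\delta)\,e(H)\ge(1+5\xi)n\qquad\text{whenever }|\delta-s/n|\le\xi\text{ and }\delta\le1.
\end{equation}
Most of the work lies in the following proposition.

\begin{proposition}\label{prop:key}
Let $U\subset V(G)$ with $|U|\le4\kappa n$, and let $G^*$ be a spanning subgraph of $G-U$ with $\delta(G^*)\ge s-|U|$. Then there is $\nu:V(G^*)\to[0,3\Delta/n]$, with $\nu(v)\ge\gamma^2/n$ for all but $\tau n$ vertices and
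\[
\sum_v\nu(v)\le1,\qquad \sum_v\nu(v)\deg_{G^*}(v)\ge s-|U|-\tau n,
\]
that has the following property. Let $q_c$ be the $\nu$-weight of the vertices that meet colour $c$ in $G^*$. For every set $\cC$ of colours there is $\cS\subset\cC$ with
\[
|\cS|\ge\sum_{c\in\cC}\min\{1,(1+\xi)q_c\}-\tau n
\]
such that every matching in $G[U]$ lies in a copy of $H$ in $G$ that uses all colours of $\cS$.
\end{proposition}

\subsection{Fractional clique factors that dominate stars}
Let $\mu$ be a probability measure of full support on a finite set $V$. Let $d:V^2\to[0,1]$ be symmetric with zero diagonal, and put $d_u=\int d(u,v)\,\mathrm d\mu(v)$. Neighbours and cliques refer to the graph of pairs with $d>0$. In particular, $u$ is a non-neighbour of itself.

\begin{lemma}\label{lem:heavy}
Suppose $d_u\ge\delta\ge1-1/r$ for all $u$. Then there are a probability measure $\nu$ on $V$ and a random ordered clique $(Q_1,\dots,Q_r)$, whose law is invariant under permuting coordinates, such that $Q_1$ has law $\mu$ and, for all $u,v$,
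\[
\Pb(Q_1=u,\,Q_2=v)\ge\frac{g_r(\delta)}2\,d(u,v)\Big(\frac{\delta}{d_u}\nu(u)\mu(v)+\frac{\delta}{d_v}\nu(v)\mu(u)\Big).
\]
\end{lemma}

The induction below is modelled on Erd\H{o}s's degree-majorisation proof of Tur\'an's theorem~\cite{E}. A different weighted Hajnal--Szemer\'edi problem, in which each clique must be heavy, was studied in~\cite{BKLY}.

\begin{proof}
Given a symmetric $w:V^2\to[0,\infty)$ and $y:V\to\mathbb R$, put
\[
p_u=\frac{\delta}{d_u}\int d(u,v)w(u,v)\,\mathrm d\mu(v),\qquad p=\min_up_u,\qquad Y=\int y\,\mathrm d\mu .
\]
Write $w(Q)$ and $y(Q)$ for the sums over the edges and the vertices of a clique $Q$. By linear programming duality it suffices to find, for all such $w$ and $y$, an $r$-clique $Q$ with
\begin{equation}\label{eq:dual}
w(Q)\Big/\binom r2-y(Q)/r\ge g_r(\delta)p-Y.
\end{equation}
This is unaffected by adding a constant to $y$. Define $a(u,v)=d(u,v)w(u,v)\frac{\delta p}{d_up_u}$, or $a=0$ if $p=0$. Then $a\le dw$ and $\int a(u,v)\,\mathrm d\mu(v)=p$ for every $u$.

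\smallskip\noindent\emph{The case $r=2$.} Assume $\min y=y(v)=0$. Choose $u$ with probability $d(v,u)\mu(u)/d_v$. The mean of $w(v,u)-y(u)/2$ is at least $p/\delta-Y/(2\delta)\ge p/\delta-Y$.

\smallskip\noindent\emph{The case $r\ge4$.} We prove the following by induction on the integer $k\ge1$. Let $\pi$ be a measure of mass $k$ that gives mass at most $1$ to the non-neighbours of each vertex. Write $a^+(u)=\int a(u,\cdot)\,\mathrm d\pi$ and $a^-(u)=\int a(\cdot,u)\,\mathrm d\pi$, and suppose $a^+\le D$. Then for every function $z$ the support of $\pi$ contains a $k$-clique $Q$ with
\begin{equation}\label{eq:ind}
2w(Q)-z(Q)\ge\iint a\,\mathrm d\pi\,\mathrm d\pi-\int z\,\mathrm d\pi-(2-1/k)D.
\end{equation}
For $k=1$ take a vertex minimising $z$. For $k\ge2$ let $v$ maximise $a^++a^--z$ on the support. Let $\lambda=(k-1)/\pi(N(v))\in[1-1/k,1]$, let $\pi'$ be $\lambda$ times the restriction of $\pi$ to $N(v)$, and let $\pi''=\pi-\pi'$, which has mass $1$. Apply the induction hypothesis to $\pi'$, $\lambda D$ and $z-2w(v,\cdot)$, and add $v$ to the resulting clique. This gives $Q$ with
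\[
2w(Q)-z(Q)\ge\iint a\,\mathrm d\pi'\mathrm d\pi'-\int z\,\mathrm d\pi'+2\int w(v,\cdot)\,\mathrm d\pi'-z(v)-\Big(2-\frac1{k-1}\Big)\lambda D.
\]
Now use the three estimates
\begin{align*}
2\int w(v,\cdot)\,\mathrm d\pi'&\ge2\lambda\max\{a^+(v),a^-(v)\}\ge a^+(v)+a^-(v)-2(1-\lambda)D,\\
a^+(v)+a^-(v)-z(v)&\ge\int(a^++a^--z)\,\mathrm d\pi'',\\
\iint a\,\mathrm d\pi'\mathrm d\pi'&\ge\iint a\,\mathrm d\pi\,\mathrm d\pi-\int(a^++a^-)\,\mathrm d\pi'',
\end{align*}
the first of which needs $\lambda\ge1/2$. They give \eqref{eq:ind} with last term $(2-\lambda/(k-1))D\le(2-1/k)D$. Finally, \eqref{eq:ind} with $\pi=r\mu$, $D=rp$ and $z=(r-1)y$ is \eqref{eq:dual}.

\smallskip\noindent\emph{The case $r=3$.} Shift $y$ so that the maximum of $w(Q)-y(Q)$ over triangles is $0$. We must show $Y\ge g_3(\delta)p$. Let $v$ maximise $p_u-\delta y(u)/2$, and call the maximum $h$. Then $h\ge p-\delta Y/2$. Put $b=\delta\,d(v,\cdot)/d_v\le1$. The measure $\mu_v=b\mu$ has mass $\delta$, and $t(u)=\int d(u,\cdot)\,\mathrm d\mu_v$ lies in $[\delta-\eta,\delta]$. Let $\theta=(\delta-2\eta)/(\delta-\eta)^2$, so that $0\le\theta\le1/\delta$.

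Give each edge $uu'$ the weight $\theta\,d(u,u')\mu_v(u)\mu_v(u')$. This leaves uncovered the measure $(1-\theta t)\mu_v$. Under that measure the neighbours of any vertex have mass at least $(\delta-\eta)(1-\theta\delta)$, and its non-neighbours have mass at most $\eta(1-\theta(\delta-\eta))$. These two numbers are equal. So Hall's condition holds, and the weights can be increased until every $u$ is covered exactly $\mu_v(u)$ times. Summing $y(Q)\ge w(Q)$ over the triangles $vuu'$ with these weights gives
\[
\int by\,\mathrm d\mu\ge h+\frac\theta2J,\qquad\text{where }J=\iint b(u)b(u')d(u,u')w(u,u')\,\mathrm d\mu\,\mathrm d\mu .
\]
Let $Z=\int(1-b(u))p_u\,\mathrm d\mu(u)\ge\eta p$. Since $b(u)b(u')\ge b(u)-(1-b(u'))$ and $\int a(\cdot,u')\,\mathrm d\mu\le p_{u'}/\delta$, replacing $dw$ by $a$ shows that $J\ge\delta p-Z/\delta$. The choice of $v$ gives $\int(1-b)y\,\mathrm d\mu\ge2(Z-\eta h)/\delta$. Adding,
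\[
Y\ge\Big(1-\frac{2\eta}\delta\Big)h+\frac{\theta\delta}2p+\frac{4-\theta}{2\delta}Z .
\]
The coefficients of $h$ and $Z$ are non-negative. Inserting the lower bounds for $h$ and $Z$ yields $(1+\sigma)Y\ge\big(1+\frac\theta2(\delta-\eta/\delta)\big)p$, as required.
\end{proof}

\subsection{Removing conflicts from a random process}
We shall map $H$ into $G$ at random so that each vertex and each colour is claimed at most once on average. This subsection turns ``on average'' into ``always''. The idea of splitting the colours at random and using one hypergraph matching per round is taken from~\cite{EGJ2}. We need a special case of \cite[Theorem~1.2]{EGJ1}.

\begin{theorem}[Ehard, Glock and Joos]\label{thm:EGJ}
Let $k\ge2$, let $\alpha=1/(100k^2)$ and let $D$ be large. Consider a $k$-uniform hypergraph with maximum degree at most $D$, codegrees at most $D^{1/2}$ and at most $\exp(D^{\alpha^2})$ edges. Take at most $\exp(D^{\alpha^2})$ non-negative weight functions $\omega$ on its edge set $E$, each with $\omega(E)\ge D^{3/2}\max\omega$. Then some matching $M$ has $\omega(M)=(1\pm D^{-\alpha})\omega(E)/D$ for all of them.
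\end{theorem}

In the next two lemmas each of at most $Kn$ \emph{nodes} $x$ has a random \emph{state} $\sigma_x$ with at most $n^K$ possible values. The state determines a set $R_x$ of at most $K$ \emph{resources}, out of at most $n^K$ in total. A \emph{test} is a function $h=\sum_xh_x(\sigma_x)$ with $h_x\ge0$. If only some nodes are given states, we sum over those nodes.

\begin{lemma}\label{lem:round}
For all $K$ and $a>0$ there is $b>0$ such that the following holds for large $n$. Suppose the states are independent, and for all nodes $x'$ and distinct resources $u,v$,
\[
\Pb(u\in R_{x'})\le n^{-a},\qquad\sum_x\Pb(u\in R_x)\le1+n^{-a},\qquad\sum_x\Pb(u,v\in R_x)\le n^{-a}.
\]
Take at most $n^K$ tests with $h_x\le n^{-1/2}$ and $\E h\le2$. Then some nodes can be given states of positive probability so that their sets $R_x$ are disjoint and every test has value $\E h\pm n^{-b}$.
\end{lemma}

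\begin{proof}
We may assume $a\le1/10$. By adding nodes without resources we may assume there are $N\ge n$ nodes. Take $D_0=\lceil n^a\rceil$ independent samples of each state. For each sample form the edge $\{x\}\cup R_x$, padded to size $K+2$ with new vertices. By Chernoff's inequality we may assume that all degrees are at most $D=(1+n^{-a/3})D_0$, that all codegrees are at most $\log^2n$, and that each test has total weight $D_0\E h\pm1$. Let $h_0$ give weight $1/N$ to every edge. Apply Theorem~\ref{thm:EGJ} to $h_0$ and to all the functions $h+h_0$, and subtract.
\end{proof}

In a \emph{local process} the nodes form an acyclic digraph in which each node has at most $K$ ancestors and at most $K$ descendants, counting itself. The states are generated in an order compatible with the digraph, each from a law that depends only on the states of the parents. A \emph{partial outcome} gives states to a set of nodes closed under taking ancestors, each state having positive probability given those of the parents.

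\begin{lemma}\label{lem:local}
Suppose that in a local process $\Pb(u\in R_x\mid\text{states of the parents})\le K/n$ always, and that for all distinct resources $u,v$,
\[
\sum_x\Pb(u\in R_x)\le1,\qquad\sum_x\Pb(u,v\in R_x)\le n^{-1/2}.
\]
Take at most $n^K$ tests with $h_x\le K$. Then there is a partial outcome in which the sets $R_x$ are disjoint and every test has value $\E h\pm o(n)$, where $o(n)$ depends only on $K$ and $n$.
\end{lemma}

\begin{proof}
Let $A(x)$ be the set of ancestors of $x$. Properly colour the bounded-degree graph that joins nodes with a common descendant. Group the nodes by depth and colour. This gives batches $X_1,\dots,X_J$, with $J$ bounded, such that parents lie in earlier batches and each $A(x)$ meets each batch at most once. We call the two sums in the statement the \emph{load} of $u$ and the \emph{joint load} of $u,v$.

\smallskip\noindent\emph{Step 1: giving each batch its own resources.}
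Let $\theta=n^{-a}$, where $a>0$ is so small that $(2/\theta)^{K^2}\le n^{0.01}$. Let $\lambda_j(u)=\sum_{x\in X_j}\Pb(u\in R_x)$. Independently give each resource $u$ at most one label, choosing $j$ with probability $\pi_j(u)=(\lambda_j(u)+\theta)/(1+J\theta)$. For $x\in X_j$ put
\[
\omega_x=\prod_{u\in R_x}\frac{\mathbf 1[u\text{ has label }j]}{\pi_j(u)} .
\]
We use McDiarmid's inequality in the following form. If changing the label of $v$ changes a quantity by at most $c_v$, then the quantity deviates from its mean by $t$ with probability at most $2\exp(-2t^2/(\max c_v\sum c_v))$. Below, $\E$ averages over the process with the labels fixed.

For fixed states of the parents, the conditional expectation of $\omega_x$ has mean $1$ over the labels. Here $c_v\le Kn^{-0.99}$ and $\sum c_v\le Kn^{0.01}$. So with high probability all these expectations are $1\pm n^{-1/3}$. Define a new process by multiplying each conditional law by $\omega_x$ and normalising. The new expectation of a test is then $(1\pm O(n^{-1/3}))F$, where
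\[
F=\sum_x\E\Big[h_x\prod_{y\in A(x)}\omega_y\Big].
\]
The product has mean $1$ over the labels if the sets $R_y$, $y\in A(x)$, are disjoint, and it vanishes otherwise. The second case has probability $O(1/n)$. So for a given test, $F$ has mean $\E h\pm O(1)$. Also $c_v=O(n^{0.01})$ and $\sum c_v=O(n^{1.01})$. Hence with high probability every test changes its expectation by $O(n^{2/3})$.

Next condition on $u$ having label $j$, and take $h_x=\mathbf 1[u\in R_x]$ for $x\in X_j$. Then $F$ has mean at most $\lambda_j(u)/\pi_j(u)\le1+J\theta$. If $y\in A(x)\setminus\{x\}$, then $\Pb(u\in R_x,\,v\in R_y)\le(K/n)^2$. With the bound on joint loads this gives $c_v=O(n^{-0.49})$, while $\sum c_v=O(n^{0.01})$. So with high probability all these $F$ deviate by at most $n^{-0.2}$.

Fix labels with all these properties. In the new process each resource is used by only one batch. Loads are at most $1+n^{-a/2}$, joint loads are at most $n^{-0.4}$, and conditional probabilities of using a resource are at most $n^{-0.9}$.

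\smallskip\noindent\emph{Step 2: fixing the batches in turn.}
A node with a parent that was given no state is also given none, and contributes zero to everything. We track the conditional expectations of the given tests divided by $K^2n$, and of the loads and joint loads of later batches. We show that after $j$ batches each has changed by at most $n^{-a_j}$, for some constant $a_j>0$.

Given the earlier batches, the states in $X_j$ are independent. Since $|A(x)\cap X_j|\le1$, the value of a tracked quantity after $X_j$ is fixed equals a constant plus $\sum_{y\in X_j}h'_y(\sigma_y)$, where $0\le h'_y\le Kn^{-0.9}$. Its mean is the value before $X_j$ is fixed, which is at most $2$. The conditional loads and joint loads of $X_j$ satisfy the hypotheses of Lemma~\ref{lem:round} by induction. That lemma, applied with $3K$ in place of $K$, fixes $X_j$ as required.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}
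Choose further constants with $\beta\ll\rho\ll\rho_1\ll\rho_2\ll d_0\ll\tau$ and $\gamma\ll\zeta\ll\xi$. Apply the degree form of the regularity lemma (see~\cite{KS}) to $G^*$, and discard the exceptional set, which has at most $\rho n$ vertices. We get clusters $V_1,\dots,V_k$ of size $m$, with $\beta\ll1/k$, and a graph $G'\subset G^*$ on their union. In $G'$ the clusters are independent, each vertex has lost at most $3d_0n$ edges, and each pair $V_i,V_j$ is $\rho$-regular with density $d(i,j)$ equal to $0$ or at least $d_0$. Put
\[
\delta=\frac{s-|U|-3d_0n}{km},\qquad d_i=\frac1k\sum_jd(i,j)\ge\delta .
\]
For $u,v\in V(G)$, let $a_u(j)$ and $a_{uv}(j)$ be the proportions of $V_j$ lying in $N_G(u)$ and in $N_G(u)\cap N_G(v)$. Each of $d(i,\cdot)$ and $a_u$ has average at least $1-1/r+\eps/2$. As $\prod t_l\ge1-\sum(1-t_l)$ on $[0,1]$, we obtain the following.
\begin{equation}\label{eq:ext}
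\text{A product of at most $r$ of the functions $d(i,\cdot)$ and $a_u$ has average at least $\eps$.}
\end{equation}
A factor $a_{uv}$ is also allowed in \eqref{eq:ext} if it is counted twice.

Fix a partition of $H$ into independent \emph{classes} $1,\dots,r$. Choose $3N$ edges of $H$ at pairwise distance at least $4$, where $N=\lfloor\zeta n\rfloor$, and split them into three equal families. Let $F$ be the first family. Let $Z$ and $Y$ consist of one end of each edge in the second and the third family, respectively. Obtain $H'$ from $H$ by deleting every edge that meets one of the $3N$ chosen edges. We count colours only on $H'$.

\smallskip\noindent\emph{Step 1: a random clique of clusters.}
For $Q\in[k]^r$ let $d(Q)=\prod_{l<l'}d(Q_l,Q_{l'})$. Choose $Q^{\rm s}$ with probability proportional to $d(Q)$. By \eqref{eq:ext}, the average of $d(Q)$ is at least $\eps^r$, even with $Q_1$ fixed. Likewise
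\[
\Pb(Q^{\rm s}_1=i)\le\eps^{-r}/k,\qquad\Pb(Q^{\rm s}_1=i,\,Q^{\rm s}_2=j)\ge\eps^rd(i,j)/k^2 .
\]
Define $\mu$ by $(1-\gamma)\mu(i)+\gamma\Pb(Q^{\rm s}_1=i)=1/k$. Then $\mu(i)=(1\pm2\gamma\eps^{-r})/k$. Apply Lemma~\ref{lem:heavy} with $(1-2\gamma\eps^{-r})\delta$ in place of $\delta$, obtaining a random clique and a measure $\nu_0$. Let $Q$ be this clique with probability $1-\gamma$. Otherwise let $Q=Q^{\rm s}$ and call it \emph{spare}. Each coordinate of $Q$ is uniform. With $\nu(i)=(1-\gamma^2)\nu_0(i)\delta/d_i+\gamma^2/k$, inequality \eqref{eq:slack} gives
\begin{equation}\label{eq:stars}
2e(H')\,\Pb(Q_1=i,\,Q_2=j)\ge(1+3\xi)\frac nk\,d(i,j)\big(\nu(i)+\nu(j)\big).
\end{equation}
We have $\sum\nu(i)\le1$ and $\sum\nu(i)d_i\ge\delta$. Summing \eqref{eq:stars} over $j$ shows $\nu(i)\le2\Delta/k$. Set $\nu(v)=\nu(i)/m$ for $v\in V_i$, and $\nu(v)=0$ outside the clusters. This function satisfies the stated inequalities.

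\smallskip\noindent\emph{Step 2: assigning $H$ to clusters.}
Any $r$ clusters have a common neighbour, by \eqref{eq:ext}. It follows by induction on $r$ that any ordered $r$-clique can be turned into any other by changing one coordinate at a time, staying a clique throughout. Indeed, the two first coordinates have an $(r-1)$-clique in their common neighbourhood. Move the other coordinates to it within the first neighbourhood, change the first coordinate, and finish within the second neighbourhood.

Cut the bandwidth order of $H$ into intervals of length between $\sqrt\beta n$ and $2\sqrt\beta n$, and give each interval an independent copy of $Q$. A vertex $x$ of class $l$ receives $f(x)=Q_l$, except at the start of its interval. There we use at most $k^r$ blocks of $\lceil\beta n\rceil$ vertices to pass from the previous clique to the new one, changing one coordinate per block. As classes are independent, $d(f(x),f(y))>0$ for every edge $xy$.

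Consider one of the $3N$ chosen edges $xy$, with $x$ its chosen end if it has one. Suppose that $N[x]\cup N[y]$ lies in a spare interval and avoids these blocks. Its \emph{type} is then the clique of that interval, reordered by a permutation fixed in advance that puts $f(x)$ first and $f(y)$ second.

By Chebyshev's inequality, for some choice all the counts below are within $\beta^{1/5}n$ of the values predicted by the law of $Q$. Thus:
\begin{enumerate}[label=(A\arabic*)]
\item $|f^{-1}(i)|\le(1+5\kappa)m$ for each $i$.
\item $H'$ has at least $(1+\xi)\frac nkd(i,j)(\nu(i)+\nu(j))$ edges between $f^{-1}(i)$ and $f^{-1}(j)$.
\item Each of $F,Y,Z$ has at least $\gamma Nd(Q)/(2k^r)$ members of each type $Q$.
\end{enumerate}
By (A3), each $f^{-1}(i)$ contains at least $\gamma^2m$ members of $Y$ whose type has all its densities at least $\gamma$. Choose a set $Y'$ of such members with $|Y'\cap f^{-1}(i)|\le6\kappa m$ and $|f^{-1}(i)\setminus Y'|\le m$ for every $i$.

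\smallskip\noindent\emph{Step 3: a random map.}
The parents of $x\in V(H)$ are its neighbours in earlier classes. Choose $\psi(x)$ uniformly from the common $G'$-neighbourhood in $V_{f(x)}$ of the images of its parents. If this set has fewer than $(d_0/2)^\Delta m$ vertices, choose uniformly from $V_{f(x)}$ instead.

For $|A|\le2\Delta+2$, the law of $\psi|_A$ is within $\ell^1$-distance $\rho_1$ of the measure with density
\begin{equation}\label{eq:density}
\prod_{xy\in E(H[A])}\frac{\mathbf 1[\psi(x)\psi(y)\in E(G')]}{d(f(x),f(y))}
\end{equation}
relative to the uniform measure on $\prod_{x\in A}V_{f(x)}$. To see this, first consider the bounded set of all ancestors of $A$, adding one vertex at a time. By regularity, almost every tuple of parent images has a common neighbourhood of almost the expected size, so the estimate holds for that set. Then sum out the vertices outside $A$ using the counting lemma.

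The resources are the vertices of $G'$ and the colours in $\cC$. A vertex $x$ \emph{touches} $\psi(x)$ unless $x\in Y'$. It also touches the colour of $\psi(x)\psi(y)$ whenever $y$ is a parent, $xy\in E(H')$, $\psi(x)\psi(y)\in E(G')$ and the colour is in $\cC$. Let $\lambda(o)$ be the expected number of vertices that touch the resource $o$. Each vertex touching $o$ \emph{claims} it independently with probability $\min\{1,1/\lambda(o)\}$. Let $R_x$ be the set of resources claimed by $x$.

This is a local process that satisfies the hypotheses of Lemma~\ref{lem:local}. Indeed, since the colouring is proper, touching a given resource leaves at most $\Delta$ choices for $\psi(x)$. Given $\psi(x)$, touching a second resource also determines the image of some parent, so joint loads are $O(1/n)$.

By \eqref{eq:density}, each edge of $H'$ is sent to a nearly uniform edge of its pair of clusters. If it were exactly uniform, (A2) would give each edge $uv$ of $G'$ expected multiplicity at least $(1+\xi)(\nu(u)+\nu(v))$. Two given parents have the same image with probability $O(1/n)$. Passing from $G^*$ to $G'$ reduces $\sum q_c$ by at most $3d_0n$. Hence the expected number of claims of colours is
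\begin{equation}\label{eq:claims}
\sum_{c\in\cC}\min\{1,\lambda(c)\}\ge\sum_{c\in\cC}\min\{1,(1+\xi)q_c\}-\tau n/4 .
\end{equation}

Call $x$ \emph{sound} if all of $N[x]$ has been mapped, the edges at $x$ go to edges of $G'$, and for each $A\subset N(x)$ the set $\psi(A)$ has at least $\frac m2\prod_{y\in A}d(f(x),f(y))$ common $G'$-neighbours in $V_{f(x)}$. Call $x$ \emph{good} if it claims $\psi(x)$ and all of $N[x]$ is sound. By \eqref{eq:density} and $|f^{-1}(i)\setminus Y'|\le m$, we have $\sum_{u\in V_i}(\lambda(u)-1)_+\le\rho_1m$. So each $x\notin Y'$ is good with probability $1-O(\rho_1)$. From here on, implied constants depend only on $r$ and $\Delta$.

We claim there is a partial outcome with disjoint sets $R_x$ and the following properties.
\begin{enumerate}[label=(B\arabic*)]
\item At most $\rho_2m$ vertices of each $f^{-1}(i)\setminus Y'$ are not good.
\item At least $\sum_{c\in\cC}\min\{1,(1+\xi)q_c\}-\tau n/2$ colours are claimed.
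\item Let $u\in V(G)$, and let $C$ be the common $G'$-neighbourhood in a cluster of at most $\Delta$ vertices. At least $\gamma^2|C|-\rho_2m$ vertices $z\in Z$ have $\psi(z)\in C$, $\psi(N(z))\subset N_G(u)$ and all of $N[z]$ good.
\item For all $u,v\in V(G)$, at least $\gamma^2n$ edges $xy\in F$ have $\psi(N(x)\setminus\{y\})\subset N_G(u)$, $\psi(N(y)\setminus\{x\})\subset N_G(v)$ and all of $N[x]\cup N[y]$ good.
\end{enumerate}
For each $x$ add a node without resources that records the states within distance $4$ of $x$. All the counts then become tests. By Lemma~\ref{lem:local} it is enough to check that their expectations satisfy the bounds with a linear margin. We have done so for (B1) and (B2).

For (B3) let $C\subset V_i$. By \eqref{eq:density} and the counting lemma, a vertex $z$ of type $Q$ with $Q_1=i$ is counted with probability at least $\frac{|C|}m\prod_{l\ge2}a_u(Q_l)^\Delta-O(\rho_1)$. By \eqref{eq:ext} and convexity, the average of $d(Q)\prod_{l\ge2}a_u(Q_l)^\Delta$ over $Q_2,\dots,Q_r$ is at least $\eps^{r\Delta}$. So (A3) gives an expectation of at least $\gamma^2|C|-O(\rho_1m)$.

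For (B4), an edge of type $Q$ is counted with probability at least
\[
\Big(a_v(Q_1)a_u(Q_2)\prod_{l\ge3}a_{uv}(Q_l)\Big)^{2\Delta}-O(\rho_1).
\]
Choosing $Q_r,\dots,Q_1$ in this order involves at most $r$ factors at each step. So \eqref{eq:ext} and (A3) give an expectation of at least $2\gamma^2n$.

\smallskip\noindent\emph{Step 4: completing the embedding.}
Fix such a partial outcome, and let $B$ be the set of vertices that are not good. Then $\psi$ embeds $H-B$. Let $\cS$ be the set of colours claimed on edges of $H'-B$. No edge of $H'$ meets $Y'$, so (B1) and (B2) show that $\cS$ is large enough. We finish by switching, as in~\cite{BMPP}. Only vertices of $Z$ and ends of edges of $F$ will move, so all colours of $\cS$ survive.

Let $M$ be a matching in $G[U]$. For each $uv\in M$ take a new edge $xy$ from (B4), and move $x$ to $u$ and $y$ to $v$. This is possible since $|M|\le2\kappa n$.

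Next embed $B\setminus Y'$, and then $Y'$, one vertex at a time. For an unembedded $x$ let $C_x$ be the common $G'$-neighbourhood in $V_{f(x)}$ of the images of its embedded neighbours. These neighbours are never moved. We maintain
\[
|C_x|\ge\frac m2\prod_y\frac{d(f(x),f(y))}2,
\]
the product being over the embedded neighbours $y$. This holds at the start, because $x$ either is sound or has no good neighbour.

To embed $x$, take any unused vertex $u$ of $G$. Choose $z$ from (B3), for $u$ and $C_x$, that has not yet moved. Move $z$ to $u$ and place $x$ at $\psi(z)$. By regularity, all but $\Delta\rho m$ values of $\psi(z)$ preserve the bounds for the unembedded neighbours of $x$, and we require such a value.

If $x\notin Y'$, then $|C_x|\ge(d_0/2)^\Delta m/2$, and at most $\rho_2m$ vertices of $Z$ have left $V_{f(x)}$. If $x\in Y'$, then $|C_x|\ge(\gamma/2)^\Delta m/2$, and at most $7\kappa m$ have left. In both cases (B3) provides a suitable $z$. We end with a copy of $H$ that contains $M$ and uses all colours of $\cS$.\qed

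\subsection{Proof of Theorem~\ref{thm:main}}
Call a colour \emph{full} if its edges cover all but at most $\gamma n$ vertices. If few colours are full, the proposition gives more colours than we need. Otherwise we know which colours to aim for, and we insert the missing ones by hand.

Suppose first that at most $s-\kappa n$ colours are full. Apply Proposition~\ref{prop:key} with $U=\varnothing$, $G^*=G$ and all colours. We have $q_c\le1$, and properness gives $\sum_cq_c=\sum_v\nu(v)\deg(v)\ge s-\tau n$. So the colours that are not full have total weight at least $(\kappa-\tau)n$. Each of them has $q_c\le1-\gamma^3/2$, and hence $\min\{1,(1+\xi)q_c\}\ge(1+\gamma^3/2)q_c$. Therefore
\[
|\cS|\ge s-2\tau n+\gamma^3(\kappa-\tau)n/2\ge s .
\]

Now suppose that more than $s-\kappa n$ colours are full. Let $\cC$ be a set of full colours with $|\cC|=s-t$, where $0\le t<\kappa n$. The edges with colours outside $\cC$ form a graph of minimum degree at least $t$. Gy\'arf\'as and S\'ark\"ozy~\cite{GS} proved that a properly coloured graph with minimum degree $t$ and at least $4t-3$ vertices has a rainbow matching of size $t$. So there is a rainbow matching $M_0$ of size $t$ with no colour in $\cC$.

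A random choice gives a set $W$, disjoint from $M_0$, with $|W|\le2\kappa n$, that spans at least $\kappa^2n/4$ edges of each colour in $\cC$. Let $U=W\cup V(M_0)$. Take all edges with colours in $\cC$, and add at each vertex just enough edges of $G$ to bring its degree up to $s$. At most $2\gamma n^2$ edges are added. Delete $U$ to obtain $G^*$. Then $\delta(G^*)\ge s-|U|$ and $\sum_v(\deg_{G^*}(v)-s)_+\le4\gamma n^2$.

Apply Proposition~\ref{prop:key}. Since $\nu\le3\Delta/n$, we have
\[
s-5\kappa n\le\sum_v\nu(v)\deg_{G^*}(v)\le s\sum_v\nu(v)+12\Delta\gamma n,
\]
so $\sum_v\nu(v)\ge1-30\Delta\gamma$. A colour $c\in\cC$ misses at most $2\gamma n$ vertices of $G^*$, so $q_c\ge1-36\Delta\gamma\ge1/(1+\xi)$. Thus $|\cC\setminus\cS|\le\tau n$. Greedily choose a matching $M_1$ in $G[W]$ with one edge of each colour in $\cC\setminus\cS$. The copy of $H$ containing $M_0\cup M_1$ uses all colours of $\cC$ and $t$ others, which is $s$ in total.\qed

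\section{Colourful spanning trees}\label{sec:trees}
A vertex of large degree confines many others to a single neighbourhood, so the method of Section~\ref{sec:band} does not apply. We shall instead embed a few \emph{roots} first, and choose them so that the small subtrees hanging from them can be spread evenly over vertices and colours.

\subsection{Roots and twigs}
We use a variant of a standard tree decomposition.

\begin{lemma}\label{lem:cut}
Let $1\le K\le n$ and let $T'$ be a tree with at most $n$ vertices. There are disjoint sets $S,D\subset V(T')$ with $|S|+|D|\le10n/\sqrt K$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item each component of $T'-S-D$ has at most $K$ vertices and sends exactly one edge to $S$;
\item each component of $T'[D]$ sends exactly two edges to the rest of $T'$, both from the same vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Root $T'$. Repeatedly select a lowest vertex with more than $K$ descendants and cut off its subtree. Add the root to the selected vertices, and then add the branch vertices of the subtree they span. This gives a set $S_0$ with $|S_0|\le2(n/K+1)$. Each component of $T'-S_0$ has at most $K$ vertices and one or two neighbours in $S_0$. At most $|S_0|$ components have two.

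In each such component consider the path joining the two neighbours. If it has at most $\sqrt K$ internal vertices, add them to $S_0$. Otherwise some internal vertex, together with the subtrees hanging from it off the path, has at most $\sqrt K$ vertices in all. Put these vertices into $D$. Let $S$ be the enlarged $S_0$.
\end{proof}

We call the vertices of $S$ \emph{roots} and the components in (i) \emph{twigs}. The \emph{bush} of a root is the union of the twigs attached to it. Parents are taken in the direction of the root.

We also use the theorem of Pippenger and Spencer~\cite{PS}. For fixed $k$ and large $L$, a $k$-uniform hypergraph with maximum degree at most $L$ and codegrees $o(L)$ has a proper edge-colouring with $(1+o(1))L$ colours. No regularity assumption is needed; see \cite[Section~2]{EGJ1}.

\subsection{Proof of Theorem~\ref{thm:trees}}
Take $d\ll\eps$ and $1/n\ll1/K\ll\kappa\ll\zeta\ll\tau,\eps$. Obtain $T'$ from $T$ by deleting $\lceil3\kappa n\rceil$ leaves one after another, and apply Lemma~\ref{lem:cut}. Every bush has at most $K\Delta(T)=o(n)$ vertices. Order $S$ so that each root has at most one earlier neighbour in $S$.

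Any two vertices of $G$ have at least $2\eps n$ common neighbours. So there is a set $W$ of $\lfloor\kappa n\rfloor$ vertices in which any two vertices of $G$ have at least $\eps|W|$ common neighbours. Roots will be embedded in $W$, in order. When a root is reached, call a vertex of $W$ \emph{available} if it is unused and adjacent to the image of the earlier neighbour, if there is one. Every vertex of $G$ then has at least $\eps|W|/2$ available neighbours.

\smallskip\noindent\emph{Step 1: absorbers.}
We use switching absorbers similar to those of Kathapurkar and Montgomery~\cite{KM}. Let $S_1$ be an initial segment of $S$ whose bushes have between $\eps n/10$ and $\eps n/5$ vertices in total. Embed each root of $S_1$ at a uniformly random available vertex. Select each twig of these bushes independently with probability $\zeta$. Embed the selected twigs vertex by vertex, each time choosing uniformly among the unused neighbours of the parent's image outside $W$.

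Call a vertex $x$ of a selected twig a \emph{$(u,v)$-absorber} if it has at most one child, its image lies in $N(v)$, and the images of its parent and of any child lie in $N(u)$. We claim that with high probability there are at least $\zeta\eps^5n/100$ such absorbers for all $u,v\in V(G)$.

At least half of the vertices of any twig have at most one child. Each root lands in $N(u)$ with conditional probability at least $\eps/2$, and has at most $dn/\log n$ children. So by Azuma's inequality, with probability at least $1-n^{-2}$, at least $\eps^2n/80$ vertices of these bushes have at most one child and are not children of a root embedded outside $N(u)$. Each of them becomes an absorber with probability at least $\zeta\eps^3$, whatever happened in earlier twigs. A second application of Azuma's inequality proves the claim. Fix such an outcome in which the selected twigs have at most $\zeta n$ vertices.

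Let $V'$ be the set of unused vertices outside $W$, and let $s=\lfloor\delta(G)-3\zeta n\rfloor$. For each $v\in V(G)$ fix a set $N^+(v)\subset N(v)\cap V'$ of size $s$. Let $n_1$ be the total size of the unselected twigs of $S_1$, and $n_2$ the total size of the bushes of $S\setminus S_1$. Then
\[
|V'|\ge n_1+n_2+2\kappa n,\qquad\phi:=\frac{s-n_1}{n_2}\in\Big[\frac12+\frac\eps2,\,1\Big].
\]

\smallskip\noindent\emph{Step 2: a plan for each bush.}
A \emph{plan} for a bush specifies an image for its root. For each twig it also specifies a random homomorphism into $G[V']$ compatible with that image, and a random set of \emph{marked} edges, which may include the edge to the root. The homomorphism must be a Markov chain started at the root, with transition probabilities at most $C/n$, where $C=C(\kappa,\eps)$.

The \emph{load} of a plan on a vertex is the expected number of vertices mapped to it. Its load on a colour is the expected number of marked edges of that colour. Its \emph{value} is the expected number of marked edges.

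In the \emph{walk} plan each vertex picks its image uniformly from $N^+$ of its parent's image, and all edges are marked. Use this plan for the unselected twigs of $S_1$. It puts total load at most $n_1/s$ on each colour, and some total load $\ell(u)\le n_1/s$ on each $u\in V'$.

\begin{claim}\label{clm:plan}
For a non-empty bush $B$ whose root is in $S\setminus S_1$, there is a random plan, with an available root image, that has the following properties in expectation. Its value is $(1-\kappa)\phi|B|$, its load on each colour is at most $\phi|B|/s$, and its load on each $u\in V'$ is at most $(1-\ell(u))|B|/n_2$.
\end{claim}

\begin{proof}
Let $\alpha=\kappa/6$. For each $L\subset V'$ of size $\lceil\kappa n\rceil$ we define a random \emph{alternating} plan. Let $\pi_0$ be the law of $(a,b)$, where $a$ is uniform in $L$ and $b$ is uniform in $N^+(a)$. Let $\pi=(1-\alpha)\pi_0+\alpha\pi_1$, where $\pi_1$ is a uniform oriented edge of $G[V']$.

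Split $B$ into two classes by the parity of the distance to the root, and let the smaller class have $f|B|$ vertices. Associate the larger class with $a$ and the smaller with $b$. Sample $w$ from the marginal of $\pi$ associated with the children of the root, and let the root image $v$ be a uniform available neighbour of $w$. Given $v$, each child has the conditional law of $w$. Continue down the twigs using the conditional laws of $\pi$.

Both marginals of $\pi$ lie between $\alpha/(2n)$ and $3/(\kappa n)$, and every available $v$ has probability at least $\alpha/(4|W|)$. So all transition probabilities are at most $C/n$. Averaged over $v$, every edge inside a twig has law $\pi$. Mark such an edge with probability $(1-\alpha)\pi_0/\pi$, evaluated at its image. There are at least $f|B|$ such edges, so the expected value is at least $(1-\alpha)f|B|$.

For the walk plan and for each alternating plan, the expected load on a colour is at most $1/s$ times the expected value, by properness. This persists if we mix plans or unmark edges at random. It therefore suffices to find a mixture with the required vertex loads and at least the required value. By the minimax theorem, it suffices to find for all $t\ge0$ and $y:V'\to[0,\infty)$ one of our plans with
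\begin{equation}\label{eq:treedual}
\frac1{|B|}\,\E\Big[t\cdot\text{value}-\sum_uy(u)\,\text{load}(u)\Big]\ge(1-\kappa)\phi t-\frac1{n_2}\sum_uy(u)(1-\ell(u)).
\end{equation}
Let $L$ consist of $\lceil\kappa n\rceil$ vertices with the smallest values of $y$. Put $y_*=\max_Ly$ and $z=\frac1s\sum_u(y(u)-y_*)_+$. We have $\sum_{u\notin L}(1-\ell(u))\ge n_2$ and $1-\ell(u)\ge(s-n_1)/s$. So the right side of \eqref{eq:treedual} is at most $(1-\kappa)\phi t-y_*-\phi z$.

For the walk plan the left side is at least $t-y_*-z$, which is enough if $t\ge z$. If $t<z$, the alternating plan for $L$ gives at least
\[
(1-\alpha)ft-y_*-(f+2\alpha)z\ge\tfrac12(t-z)-y_*-3\alpha z .
\]
This is enough because $(\phi-\frac12)(z-t)+\kappa\phi t\ge\kappa z/2=3\alpha z$.
\end{proof}

Process $S\setminus S_1$ in order, sampling plans from Claim~\ref{clm:plan}. A root with an empty bush takes any available vertex. Let $\lambda(o)$ be the total load, including that from $S_1$, on a vertex or colour $o$. The conditional expectations of its summands add up to at most $1$. A plan for $B$ has load at most $C|B|/n$ on each $o$, and total load at most $2|B|$. Orthogonality of martingale differences now gives
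\[
\E\sum_o(\lambda(o)-1)_+^2\le\sum_B2C|B|^2/n=o(n).
\]
At most $2n$ of the loads exceed $1$, so the Cauchy--Schwarz inequality applies. Similarly the total value has variance $o(n^2)$. We may thus fix plans with
\begin{equation}\label{eq:overflow}
\sum_o(\lambda(o)-1)_+=o(n)\qquad\text{and total value at least }s-\kappa n-o(n).
\end{equation}

\smallskip\noindent\emph{Step 3: embedding the twigs.}
Consider each outcome of the plan on an unembedded twig that is injective and whose marked edges have distinct colours. Form a hyperedge from the twig, its image vertices and its marked colours. Give it the probability of the outcome, multiplied by $\min\{1,1/\lambda(o)\}$ for each vertex and colour $o$ in it. The discarded outcomes have probability $O(1/n)$ per twig. So by \eqref{eq:overflow} the total weight lost is $o(n)$. All weighted degrees are now at most $1$.

Weighted codegrees are $o(1)$. Indeed, a twig uses a given vertex or colour with probability $O(1/n)$. It uses two given ones with probability $O(1/n^2)$, unless they are the two parts of an edge leaving its root, namely the other end and the colour. A given vertex and colour can arise in this way for only one root, which contributes $O(\Delta(T)/n)=o(1)$.

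Replace each hyperedge by a number of copies proportional to its weight, padded with new vertices to a common size. Apply the Pippenger--Spencer theorem and take a random colour class. In expectation it misses $o(n)$ twigs and has at least $s-\kappa n-o(n)$ marked edges. There are never more than $n$ marked edges. So some class misses $o(n)$ twigs and has at least $s-2\kappa n$ marked edges. It embeds its twigs disjointly, and all its marked edges have different colours.

Embed the missed twigs, and then $D$, greedily in $W$. By Lemma~\ref{lem:cut} this can be done in an order in which each vertex has at most two embedded neighbours. There is room since $|S|+|D|+o(n)<\eps|W|$. We have now embedded $T'$.

\smallskip\noindent\emph{Step 4: absorbing.}
Restore the deleted leaves one at a time. Suppose the next leaf must be attached to a vertex with image $v$, and let $u$ be an unused vertex of $G$. Choose a $(u,v)$-absorber $x$ such that neither $x$ nor any neighbour has moved, and $x$ is not adjacent in $T$ to $D$, to an earlier restored leaf or to the new leaf. This excludes at most $2|D|+20\kappa n<\zeta\eps^5n/100$ absorbers. Move $x$ to $u$, and put the new leaf at the old image of $x$.

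Absorbers lie in selected twigs, so no marked edge changes. The final copy of $T$ has at least $s-2\kappa n\ge\delta(G)-\tau n$ colours.\qed

\section{Examples}\label{sec:examples}
\begin{proof}[Proof of Proposition~\ref{prop:examples}]
For even $n$, the union of $D$ matchings from a $1$-factorisation of $K_n$ has minimum degree $D$ and only $D$ colours. Maamoun and Meyniel~\cite{MM} found proper colourings of $K_n$, for $n$ a power of $2$, with no rainbow Hamilton path. There every spanning path has fewer than $\delta(K_n)$ colours.

For the last statement let $100$ divide $n$. Take a properly coloured $K_{n/2,n/2}$. Inside each side add $0.2n$ edge-disjoint perfect matchings, using the same $0.2n$ new colours on both sides. The minimum degree is $0.7n$. Let $H$ have $0.24n$ triangles. Each triangle has at most two edges between the sides, so a copy of $H$ has at most $0.48n+0.2n$ colours.
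\end{proof}

\section{Concluding remarks}\label{sec:end}
The proof of Theorem~\ref{thm:main} uses the number of edges of $H$ only through \eqref{eq:slack}. It therefore gives $\delta(G)$ colours as soon as $e(H)\ge(1+\eps)n$ for $r\le3$, and as soon as $e(H)\ge(1+\eps)\frac r{r-1}n$ for $r\ge4$. We have not been able to remove the factor $r/(r-1)$, which comes from the induction in Lemma~\ref{lem:heavy}.

\begin{conjecture}
Theorem~\ref{thm:main}\textup{(ii)} holds for every $r$.
\end{conjecture}

For trees of bounded degree, Theorem~\ref{thm:main}(ii) removes the error term from Theorem~\ref{thm:trees} when $\delta(G)\le(1-\eps)n$. It is natural to ask whether this remains true for maximum degree $dn/\log n$. Our argument inserts the last colours along a matching, and such a tree need not contain a large one.

\end{document}
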